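\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\glm}{g_{\ell m}}
\newcommand{\gln}{g_{\ell n}}
\newcommand{\gmn}{g_{mn}}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[A formula for the probability of $p$-adic solubility]{A direct formula for the probability that $Ax^\ell+By^m+Cz^n=0$ is $p$-adically soluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

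\begin{document}

\begin{abstract}
Keyes and Kobin proved that, outside an explicit finite set of primes, the probability that $Ax^\ell+By^m+Cz^n=0$ has a primitive $p$-adic solution is a rational function of $p$ determined by $\gcd(p-1,\ell,m)$, $\gcd(p-1,\ell,n)$, and $\gcd(p-1,m,n)$. We give a short elementary proof, valid for the same primes, which exhibits the rational function as a finite sum. It rests on a solubility criterion that asks which of three finite arithmetic progressions meet. We also recover their theorem on the proportion of everywhere locally soluble equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell,m,n$ be positive integers and $p$ a prime. A solution $(x,y,z)\in\Z_p^3$ of the generalized Fermat equation
\begin{equation}\label{eq:gfe}
Ax^\ell+By^m+Cz^n=0
\end{equation}
is \emph{primitive} if at least one of $x,y,z$ is a unit. Let $\rho_{\ell,m,n}(p)$ be the probability that a primitive solution exists, when $(A,B,C)$ is drawn from $\Z_p^3$ according to Haar measure. Write $\glm,\gln,\gmn$ for the pairwise greatest common divisors of the exponents, and put
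\[
L=\lcm(\ell,m,n),\qquad g=1+\frac12\left(\frac{\ell mn}{L}-\glm-\gln-\gmn\right).
\]
The purpose of this paper is to give a short proof of the main theorem of Keyes and Kobin \cite[Theorem 1.2]{KK}.

\begin{theorem}[Keyes--Kobin; see Theorem \ref{thm:formula}]\label{thm:main}
For each triple of positive divisors $i\mid\glm$, $j\mid\gln$, $k\mid\gmn$ there is an $R_{i,j,k}(t)\in\Q(t)$ with the following property. If $p\nmid\glm\gln\gmn$ is a prime such that
\begin{equation}\label{eq:ijk}
i=\gcd(p-1,\glm),\qquad j=\gcd(p-1,\gln),\qquad k=\gcd(p-1,\gmn)
\end{equation}
and
\begin{equation}\label{eq:bound}
p+1-g\lfloor2\sqrt p\rfloor>\max(i,j,k),
\end{equation}
then $\rho_{\ell,m,n}(p)=R_{i,j,k}(p)$.
\end{theorem}

Our proof gives a formula \eqref{eq:formula} for $R_{i,j,k}$, which for small exponents can be evaluated by hand.

\begin{example}[see \S\ref{subsec:332}]\label{ex:332}
Let $(\ell,m,n)=(3,3,2)$ and $p\ne3$, and put $\theta=1-1/\gcd(p-1,3)$. Then
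\[
\rho_{3,3,2}(p)=1-\frac{(p-1)^3}{p^3-1}\left(\frac{2p^3}{(p^3-1)^2}+\frac{\theta p(p+1)(p^6+1)}{(p^3-1)(p^6-1)}+\frac{2(p^4+\theta p^2+1)}{p(p^6-1)}+\frac{\theta p^2+2}{p^4-1}\right).
\]
\end{example}

As far as we know, the only earlier proof of Theorem \ref{thm:main} is the one in \cite{KK}. It repeatedly removes powers of $p$ from the variables and coefficients, records the outcome in several families of auxiliary conditional probabilities, and shows that these satisfy invertible linear systems. Condition \eqref{eq:bound} arises there from the Hasse--Weil--Serre bound for the coarse space of a stacky curve, whose genus $g$ is computed in an appendix.

For $\ell=m=n$ a more direct method is known. Hirakawa and Kanamura \cite[\S2]{HK}, building on \cite{BD,BBL}, sort the equations by the valuations of the coefficients modulo $n$, decide solubility in each class, and add up the measures. The same criterion appears in work of Koymans, Paterson, Santens, and Shute \cite[Proposition 2.7]{KPSS}. This method uses the fact that every nonzero solution can be scaled to a primitive one, which fails for general exponents. Local solubility for exponents $(2,2,n)$ was studied in \cite{DRKKRSW}.

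We extend the direct method to all exponents. The new observation is that primitivity can be accounted for by a cutoff. The possible valuations of each term of \eqref{eq:gfe} form an arithmetic progression, and we truncate the three progressions at $\max(v_p(A),v_p(B),v_p(C))$. If they meet pairwise, then they have a common element and the equation is soluble. Otherwise solubility is decided by at most two power residue conditions, and these are independent (Proposition \ref{prop:criterion} and Lemma \ref{lem:series}). It remains only to sum geometric series, so no recursion or linear system is needed.

No algebraic geometry is needed either. Keyes and Kobin note that one could count points on the affine surface \eqref{eq:gfe} instead of the curve, with a Lang--Weil estimate replacing \eqref{eq:bound} \cite[Remark 2.10]{KK}. We obtain \eqref{eq:bound} itself in this way, from Weil's count by Jacobi sums \cite{Weil} and Serre's argument with arithmetic and geometric means \cite{Serre}.

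The second theorem of Keyes and Kobin \cite[Theorem 1.5]{KK} also follows quickly. Call $[A:B:C]\in\PP^2(\Q)$, written with coprime integers, \emph{everywhere locally soluble} if \eqref{eq:gfe} has a nonzero real solution and a primitive solution in every $\Z_p$. Order such points by the height $\max(|A|,|B|,|C|)$.

\begin{theorem}[Keyes--Kobin]\label{thm:stats}
The everywhere locally soluble points of $\PP^2(\Q)$ have natural density
\begin{enumerate}[label=(\roman*)]
\item $\prod_p\rho_{\ell,m,n}(p)>0$, if $\ell,m,n$ are pairwise coprime;
\item $0$, otherwise.
\end{enumerate}
\end{theorem}

\subsection{Organization}
The solubility criterion is proved in \S\ref{sec:prelim} and turned into a series for $\rho_{\ell,m,n}(p)$ in \S\ref{sec:probs}. In \S\ref{sec:proofs} we sum the series, deduce both theorems, and comment on number fields. Two examples follow in \S\ref{sec:examples}. No result of \cite{KK} is used in the proofs.

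\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout this section $p\nmid\glm\gln\gmn$, so that $p$ divides at most one of $\ell,m,n$, and $i,j,k$ are given by \eqref{eq:ijk}. A triple $(A,B,C)\in\Z_p^3$ is \emph{soluble} if \eqref{eq:gfe} has a primitive solution. When $ABC\neq0$ we write
\[
A=p^aA_0,\qquad B=p^bB_0,\qquad C=p^cC_0,\qquad A_0,B_0,C_0\in\Z_p^\times.
\]

\subsection{Solutions modulo \texorpdfstring{$p$}{p}}
The first two lemmas are standard; compare \cite[Lemma 2.11(i)]{KK}.

\begin{lemma}\label{lem:lift}
Let $A,B,C\in\Z_p$. A solution of \eqref{eq:gfe} modulo $p$ at which the three terms do not all vanish lifts to a solution in $\Z_p$.
\end{lemma}

\begin{proof}
At least two terms are nonzero modulo $p$, and one of these has exponent prime to $p$. Apply Hensel's lemma in that variable.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $A,B\in\F_p^\times$. The equation $Ax^\ell+By^m=0$ has $(p-1)i$ solutions in $(\F_p^\times)^2$ if $-B/A$ lies in the subgroup of index $i$ of $\F_p^\times$, and none otherwise. The same holds for the other two pairs of variables, with $j$ and $k$ in place of $i$.
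\end{lemma}

\begin{proof}
The image of the homomorphism $(x,y)\mapsto x^\ell y^{-m}$ is the group of $\glm$-th powers, which has index $i$. Its kernel therefore has order $(p-1)i$.
\end{proof}

\begin{definition}\label{def:good}
A prime $p\nmid\glm\gln\gmn$ is \emph{good} if, for all $A,B,C\in\F_p^\times$ and each of the three variables, \eqref{eq:gfe} has a solution over $\F_p$ in which that variable is nonzero.
\end{definition}

For instance, Lemma \ref{lem:binomial} shows that $p$ is good whenever two of $i,j,k$ equal $1$. In general we use the Gauss and Jacobi sums $G(\chi)=\sum_{u\ne0}\chi(u)\psi(u)$ and $J(\chi,\chi')=\sum_{u\neq0,1}\chi(u)\chi'(1-u)$, where $\psi$ is a fixed nontrivial additive character of $\F_p$. If the multiplicative characters $\chi,\chi',\chi\chi'$ are nontrivial, then \cite[Chapter 5]{LN}
\begin{equation}\label{eq:gauss}
G(\chi)G(\overline\chi)=\chi(-1)p,\qquad G(\chi)G(\chi')=J(\chi,\chi')G(\chi\chi'),\qquad |J(\chi,\chi')|=\sqrt p.
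\end{equation}

\begin{lemma}\label{lem:good}
If $p$ satisfies \eqref{eq:bound}, then $p$ is good.
\end{lemma}

\begin{proof}
Fix $A,B,C\in\F_p^\times$ and let $N$ be the number of solutions of \eqref{eq:gfe} in $\F_p^3$. We compute $N$ as in \cite{Weil}. Let $\Xi$ be the set of triples $\chi=(\chi_1,\chi_2,\chi_3)$ of nontrivial characters of $\F_p^\times$ with $\chi_1^\ell=\chi_2^m=\chi_3^n=\chi_1\chi_2\chi_3=1$. The number of $\ell$-th roots of $u\ne0$ is $\sum_{\chi_1^\ell=1}\chi_1(u)$, so for $\lambda\neq0$ we have
\[
\sum_{x\in\F_p}\psi(\lambda Ax^\ell)=\sum_{\chi_1^\ell=1,\ \chi_1\ne1}\overline{\chi_1}(\lambda A)G(\chi_1).
\]
Insert this and its two analogues in $pN=\sum_{\lambda,x,y,z}\psi\big(\lambda(Ax^\ell+By^m+Cz^n)\big)$. The value $\lambda=0$ contributes $p^3$, and summing over $\lambda\ne0$ leaves only the triples in $\Xi$. By \eqref{eq:gauss},
\[
N=p^2+(p-1)\sum_{\chi\in\Xi}\alpha_\chi,\qquad\text{where }\alpha_\chi=\overline{\chi_1}(A)\,\overline{\chi_2}(B)\,\overline{\chi_3}(-C)\,J(\chi_1,\chi_2).
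\]

Next we bound $\#\Xi$. Let $U_d$ be the group of complex $d$-th roots of unity. The product map $U_\ell\times U_m\times U_n\to U_L$ is onto, so its kernel has order $\ell mn/L$. The elements of the kernel with an entry equal to $1$ form three subgroups, of orders $\glm,\gln,\gmn$, any two of which meet trivially. This leaves exactly $2g$ other elements. Evaluation at a generator of $\F_p^\times$ embeds $\Xi$ among them, so $\#\Xi\le2g$.

Now we argue as in \cite{Serre}. Put $M=\lfloor2\sqrt p\rfloor$. Since $|\alpha_\chi|=\sqrt p$, the algebraic integers $M+1+\alpha_\chi+\overline{\alpha_\chi}$ are positive. Galois conjugation permutes them through its action on $\Xi$, so their product is a positive integer. By the inequality of arithmetic and geometric means, their sum is at least $\#\Xi$. Thus $2\sum_\chi\alpha_\chi\ge-M\,\#\Xi\geq-2gM$, and \eqref{eq:bound} gives
\[
N\ge1+(p-1)(p+1-gM)>1+(p-1)\max(i,j,k).
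\]
By Lemma \ref{lem:binomial}, a given variable vanishes in at most $1+(p-1)\max(i,j,k)$ solutions.
\end{proof}

\subsection{Primitive \texorpdfstring{$p$}{p}-adic solutions}
Suppose $ABC\ne0$. Put $h=\max(a,b,c)$ and
\[
V_x=(a+\ell\Z)\cap[a,h],\qquad V_y=(b+m\Z)\cap[b,h],\qquad V_z=(c+n\Z)\cap[c,h].
\]
These are the valuations up to $h$ that the three terms of \eqref{eq:gfe} can take.

\begin{definition}
The pair of variables $\{x,y\}$ is \emph{linked} if $V_x\cap V_y\ne\emptyset$. It is \emph{split} if $A_0x^\ell+B_0y^m=0$ has a solution in $(\F_p^\times)^2$. The same terms apply to $\{x,z\}$ and $\{y,z\}$.
\end{definition}

Being linked is a condition on $(a,b,c)$ that does not involve $p$, while being split is a condition on $A_0,B_0,C_0$ modulo $p$.

\begin{proposition}\label{prop:criterion}
Let $A,B,C\in\Z_p$ be nonzero.
\begin{enumerate}[label=(\roman*)]
\item If all three pairs are linked and $p$ is good, then $(A,B,C)$ is soluble.
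\item If at most two pairs are linked, then $(A,B,C)$ is soluble if and only if some linked pair is split.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we may assume $h=c$. Then $V_z=\{c\}$, so all three pairs are linked if and only if $c\in V_x\cap V_y$.

For (i), write $c=a+\ell d=b+me$ with $d,e\ge0$. As $p$ is good, Lemma \ref{lem:lift} gives a solution of $A_0x^\ell+B_0y^m+C_0z^n=0$ in $\Z_p$ with $z$ a unit. Then $(p^dx,p^ey,z)$ is a primitive solution of \eqref{eq:gfe}.

For (ii), first take a primitive solution and let $u$ be the least valuation of the three terms. Some variable is a unit, so $u\le h$. Hence any two variables whose terms have valuation $u$ are linked. There are at least two such variables, because the terms add up to zero, and by hypothesis there cannot be three. Dividing \eqref{eq:gfe} by $p^u$ and reducing modulo $p$ shows that this linked pair is split.

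Conversely, suppose $\{x,z\}$ is linked and split, and write $c=a+\ell d$. Lemma \ref{lem:lift} gives units with $A_0x^\ell+C_0z^n=0$, and $(p^dx,0,z)$ is a primitive solution. The pair $\{y,z\}$ is treated in the same way. Finally, suppose $\{x,y\}$ is linked and split, and let $u=a+\ell d=b+me$ lie in $V_x\cap V_y$. Then $u<c$, since not all pairs are linked. So
\[
A_0x^\ell+B_0y^m+p^{c-u}C_0z^n=0
\]
has a solution modulo $p$ with $xy\neq0$ and $z=1$. Lift it by Lemma \ref{lem:lift}; then $(p^dx,p^ey,z)$ is a primitive solution.
\end{proof}

\section{Probabilities}\label{sec:probs}

\begin{definition}
Given positive integers $i,j,k$, assign to the pairs $\{x,y\}$, $\{x,z\}$, $\{y,z\}$ the factors $1-1/i$, $1-1/j$, $1-1/k$, respectively. For integers $a,b,c\geq0$, let $F(a,b,c)$ be $0$ if all three pairs are linked, and otherwise the product of the factors of the linked pairs. The empty product is $1$.
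\end{definition}

The function $F$ depends only on $\ell,m,n$ and $i,j,k$.

\begin{lemma}\label{lem:series}
If $p$ is a good prime satisfying \eqref{eq:ijk}, then
\[
1-\rho_{\ell,m,n}(p)=\left(1-\frac1p\right)^3\sum_{a,b,c\ge0}\frac{F(a,b,c)}{p^{a+b+c}}.
\]
\end{lemma}

\begin{proof}
The valuations equal $(a,b,c)$ with probability $(1-1/p)^3p^{-a-b-c}$. Given this, the residues of $A_0,B_0,C_0$ are independent and uniform in $\F_p^\times$, and hence so are any two of $-B_0/A_0$, $-C_0/A_0$, $-C_0/B_0$. By Lemma \ref{lem:binomial}, the three pairs are split with probabilities $1/i$, $1/j$, $1/k$, and any two of these events are independent. By Proposition \ref{prop:criterion}, the conditional probability of insolubility is therefore $F(a,b,c)$.
\end{proof}

To sum the series we sort the valuations. Let $\pi$ be one of the six orderings of $x,y,z$, and let $r,s\ge0$. Write $F_\pi(r,s)$ for the value of $F$ when the valuations of the coefficients, listed in the order $\pi$, are
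\begin{equation}\label{eq:sorted}
e,\qquad e+r,\qquad e+r+s.
\end{equation}

\begin{lemma}\label{lem:periodic}
The value $F_\pi(r,s)$ does not depend on $e$. It has period $L$ in $r$, and period $L$ in $s$ for $s\ge L$.
\end{lemma}

\begin{proof}
By symmetry take $\pi=(x,y,z)$. Writing an element of $V_x\cap V_y$ as $b+d$, we read off that
\begin{equation}\label{eq:linked}
\begin{aligned}
\{y,z\}\text{ is linked}&\iff m\mid s,\\
\{x,z\}\text{ is linked}&\iff \ell\mid r+s,\\
\{x,y\}\text{ is linked}&\iff m\mid d\text{ and }\ell\mid r+d\text{ for some }0\le d\le s.
\end{aligned}
\end{equation}
When $s\ge L$ the restriction $d\le s$ can be dropped, since $d$ can be reduced modulo $L$. All three claims follow.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:good}, it suffices to prove the following statement. Put
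\[
w_0(t)=\frac12,\qquad w_s(t)=t^{-s}\quad(0<s<L),\qquad w_s(t)=\frac{t^{-s}}{1-t^{-L}}\quad(L\le s<2L).
\]

\begin{theorem}\label{thm:formula}
For every good prime $p$ satisfying \eqref{eq:ijk} we have $\rho_{\ell,m,n}(p)=R_{i,j,k}(p)$, where
\begin{equation}\label{eq:formula}
R_{i,j,k}(t)=1-\frac{(t-1)^3}{t^3-1}\sum_\pi\ \sum_{0\le r,s<2L}F_\pi(r,s)\,w_r(t^2)\,w_s(t)\in\Q(t).
\end{equation}
\end{theorem}

\begin{proof}
A triple $(a,b,c)$ with distinct entries has the form \eqref{eq:sorted} for one ordering $\pi$. A triple with exactly two equal entries has this form for two orderings, each time with exactly one of $r,s$ zero. If $a=b=c$, then $F=0$. Since $a+b+c=3e+2r+s$, summing over $e$ in Lemma \ref{lem:series} gives
\begin{equation}\label{eq:series}
1-\rho_{\ell,m,n}(p)=\frac{(p-1)^3}{p^3-1}\sum_\pi\ \sideset{}{'}\sum_{r,s\ge0}\frac{F_\pi(r,s)}{p^{2r+s}},
\end{equation}
where the dash means that terms with $rs=0$ are halved. By Lemma \ref{lem:periodic}, the terms with $r\ge L$ in a fixed class modulo $L$ form a geometric series of ratio $p^{-2L}$. Likewise the terms with $s\ge L$ in a fixed class form one of ratio $p^{-L}$. Summing these gives \eqref{eq:formula}.
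\end{proof}

\begin{remark}
The more general version \cite[Theorem 5.2]{KK} replaces \eqref{eq:bound} by the assumption that, for each variable, almost every equation with unit coefficients has a solution with that variable a unit. Reducing modulo $p$ shows that such a prime is good, so Theorem \ref{thm:formula} contains that version too.
\end{remark}

\begin{remark}
Formula \eqref{eq:formula} shows how the answer varies with $i,j,k$. It is a linear combination of $1,\frac1i,\frac1j,\frac1k,\frac1{ij},\frac1{ik},\frac1{jk}$, whose coefficients in $\Q(t)$ depend only on the exponents and have finite poles only at $0$ and at roots of unity. The general idea of proving rationality by summing over valuations subject to congruences and linear inequalities is familiar from work of Denef \cite{Denef}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:stats}}
As in \cite{KK}, the argument is a case of the sieve of Ekedahl \cite{Ekedahl} (see also \cite[\S3]{BBL}). This case is short enough to give in full.

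We may count nonzero integer triples in $[-T,T]^3$ instead of points of $\PP^2(\Q)$. Indeed, suppose $E(T)$ of them are everywhere locally soluble and $E(T)/(2T)^3\to\delta$. Solubility is unaffected by scaling, so the number of coprime ones is $\sum_{d\geq1}\mu(d)E(T/d)$, with $\mu$ the M\"obius function. By dominated convergence this is $(\delta/\zeta(3)+o(1))(2T)^3$, while the total number of coprime triples is $(1/\zeta(3)+o(1))(2T)^3$. We may also ignore the $O(T^2)$ triples with $ABC=0$.

For any prime $p$, choose $\nu\geq1$ with $1+p^\nu\Z_p\subset(\Z_p^\times)^L$. Multiplying a coefficient by the $L$-th power of a unit does not affect solubility. So, for triples with $a,b,c<H$, solubility at $p$ depends only on the class modulo $p^{H+\nu}$. The other triples form a union of residue classes of measure at most $3p^{-H}$. Applying the Chinese remainder theorem and letting $H\to\infty$, we see that for each $Q$ the triples soluble at all $p\le Q$ have density $\prod_{p\le Q}\rho_{\ell,m,n}(p)$.

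Suppose the exponents are pairwise coprime. One of them is odd, so there is no real obstruction. For every $p$ we have $i=j=k=1$, so by Lemmas \ref{lem:lift} and \ref{lem:binomial} a triple with two unit entries is soluble. Hence $\rho_{\ell,m,n}(p)\ge1-3/p^2$, and the infinite product is positive. Moreover, the number of triples in the box with $ABC\ne0$ that are insoluble at some $p>Q$ is at most $\sum_{p>Q}3(2T)^3/p^2$, which is $O(T^3/Q)$. Letting $Q\to\infty$ proves (i).

Suppose instead that, say, $\glm>1$, and let $p\equiv1\pmod L$. Then $i=\glm\ge2$. For $(a,b,c)=(0,0,1)$ the only linked pair is $\{x,y\}$, so Proposition \ref{prop:criterion}(ii) and Lemma \ref{lem:binomial} give
\[
1-\rho_{\ell,m,n}(p)\ge\left(1-\frac1p\right)^3\frac1p\left(1-\frac1i\right)\ge\frac1{16p}.
\]
The sum of $1/p$ over these primes diverges, by Dirichlet's theorem. Thus $\prod_{p\le Q}\rho_{\ell,m,n}(p)\to0$, which proves (ii). \qed

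\subsection{Number fields}
Let $\mathfrak p$ be a prime ideal of norm $q$ in a number field $K$, with $q$ coprime to $\glm\gln\gmn$. The identities \eqref{eq:gauss} hold over every finite field. So the proof of Theorem \ref{thm:main} applies to the completed local ring at $\mathfrak p$, with a uniformizer in place of $p$ in factorizations and $q$ in place of $p$ in counts. The probability of a primitive solution is $R_{i,j,k}(q)$, for the same functions \eqref{eq:formula}, whenever $q$ satisfies \eqref{eq:ijk} and \eqref{eq:bound}.

Let $D=\lcm(\glm,\gln,\gmn)$ and let $\zeta_D$ be a primitive $D$-th root of unity. The Frobenius of $\mathfrak p$ in $K(\zeta_D)/K$ determines $q$ modulo $D$, hence $i,j,k$, and we recover \cite[Theorem 5.8]{KK}. We do not revisit the extension of Theorem \ref{thm:stats} to number fields, for which see \cite[Theorem 5.9]{KK}.

\section{Explicit examples}\label{sec:examples}

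\subsection{Equal exponents}
If $\ell=m=n$, two variables are linked exactly when the valuations of their coefficients agree modulo $n$. The cutoff then has no effect, and Proposition \ref{prop:criterion} becomes the criterion of \cite[Lemma 2.2]{HK} and \cite[Proposition 2.7]{KPSS}. For example, let $n=2$ and let $p$ be odd, so that $g=0$ and \eqref{eq:bound} holds. A valuation is odd with probability $1/(p+1)$, so $a,b,c$ fail to have the same parity with probability $3p/(p+1)^2$. In that event $F=1/2$, and otherwise $F=0$. Hence
\[
\rho_{2,2,2}(p)=1-\frac{3p}{2(p+1)^2},
\]
as in \cite[Theorem 1.3(1)]{HK}.

\subsection{\texorpdfstring{$(\ell,m,n)=(3,3,2)$}{(l,m,n)=(3,3,2)}}\label{subsec:332}
Here $j=k=1$, so every $p\ne3$ is good, and $F=0$ as soon as $z$ is linked to another variable. Put $\theta=1-1/i$. Applying \eqref{eq:linked} with the exponents permuted, we find that $F_\pi(r,s)=0$ except in the following cases. All congruences are modulo $3$.
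\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\pi & F_\pi(r,s)=\theta & F_\pi(r,s)=1\\ \hline
(x,y,z) & r\equiv0,\ s\not\equiv0 & r\equiv s\not\equiv0\\
(x,z,y) & r\equiv2,\ s=1 & r\equiv1,\ s=1\quad\text{or}\quad r\equiv2,\ s=3\\
(z,x,y) & r\text{ odd},\ s=0 & r\text{ odd},\ s=2
\end{array}
\]
Exchanging $x$ and $y$ gives the other three orderings, so each row is counted twice in \eqref{eq:series}. The first row yields the first two summands in Example \ref{ex:332}, and the other rows yield the third and fourth. Taking $\theta=2/3$ and $\theta=0$ gives the functions $R_{3,1,1}$ and $R_{1,1,1}$ of \cite[Example 1.3]{KK}.

\begin{thebibliography}{DKKRSW25}

\bibitem[BBL16]{BBL}
M.~J. Bright, T.~D. Browning, and D.~Loughran, \emph{Failures of weak approximation in families}, Compos. Math. \textbf{152} (2016), 1435--1475.

\bibitem[BD09]{BD}
T.~D. Browning and R.~Dietmann, \emph{Solubility of Fermat equations}, in Quadratic forms---algebra, arithmetic, and geometry, Contemp. Math. \textbf{493}, Amer. Math. Soc., 2009, 99--106.

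\bibitem[Den84]{Denef}
J.~Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984), 1--23.

\bibitem[DKKRSW25]{DRKKRSW}
J.~Duque-Rosero, C.~Keyes, A.~Kobin, M.~Roy, S.~Sankar, and Y.~Wang, \emph{The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations}, arXiv:2509.13248 (2025).

\bibitem[Eke91]{Ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[HK20]{HK}
Y.~Hirakawa and Y.~Kanamura, \emph{How to calculate the proportion of everywhere locally soluble diagonal hypersurfaces}, arXiv:2003.11426 (2020).

\bibitem[KK26]{KK}
C.~Keyes and A.~Kobin, \emph{On $p$-adic solubility of $Ax^\ell+By^m+Cz^n=0$}, with an appendix by S.~Arango-Pi\~neros, C.~Keyes, and A.~Kobin, arXiv:2608.18525 (2026).

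\bibitem[KPSS25]{KPSS}
P.~Koymans, R.~Paterson, T.~Santens, and A.~Shute, \emph{Local solubility of generalised Fermat equations}, arXiv:2501.17619 (2025).

\bibitem[LN97]{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Encyclopedia Math. Appl. \textbf{20}, Cambridge University Press, 1997.

\bibitem[Ser83]{Serre}
J.-P. Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 397--402.

\bibitem[Wei49]{Weil}
A.~Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
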